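# A Universal High-Frequency Plateau in the Conductance Fluctuations of Diffusive Conductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** I calculate the covariance of the ac admittance of a coherent diffusive wire at arbitrary frequency and temperature, with self-consistent screening, to leading order in the inverse conductance. The $\omega^{-1/2}$ decay of the fluctuations above the Thouless energy, proposed by Liu, Hu, Stafford and Das Sarma, does not hold in the diffusive limit of their model. At zero temperature the variance of the unscreened input admittance instead tends to $(2/\beta)(\pi-4\ln 2)(e^2/h)^2$, and at high temperature it grows with frequency. In a gated wire the $\omega^{-1/2}$ law holds only below the inverse $RC$ time. Above it the variance saturates at a value fixed by the ratio of geometric to quantum capacitance. In an unscreened ring the Aharonov-Bohm amplitude falls as $\omega^{-1}$.

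---

Interference makes the dc conductance of a coherent metal wire fluctuate from sample to sample by a universal amount of order $e^2/h$ [1,2]. Liu, Hu, Stafford and Das Sarma [3] studied these fluctuations at finite frequency by evaluating the dynamic scattering formula [4,5] numerically, with one self-consistent potential for the whole sample. Supported by a random-walk argument, they concluded that the fluctuations of a wire and the Aharonov-Bohm (AB) oscillations of a ring both fall as $\omega^{-1/2}$, and that the capacitance does not affect their size. Pieper and Price observed AB oscillations up to gigahertz frequencies [6] and, as noted in Ref. 3, derived a similar frequency dependence without charging effects [7]. Later analytical work with screening has treated chaotic cavities [8,9], the polarizability of isolated grains [10], and the classical admittance of diffusive wires [11]. The variances of reflectance and transmittance are known for absorbing waveguides [12], which correspond to a single imaginary frequency. I know of no analytical calculation of the self-consistent admittance fluctuations of a diffusive wire at real frequency.

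This paper gives that calculation. I use the nonlinear $\sigma$ model [13,14] at Gaussian order, which is exact to leading order in $1/g$, where $g$ is the dc conductance in units of $e^2/h$. This is the same level of rigor as the diagrammatic dc theory. As in Ref. 3, interactions enter through the Hartree potential. The covariance turns out to be a sum of two manifestly positive terms, which makes it possible to control every strength of screening.

The sample is phase coherent and quasi-one-dimensional, with length $L$, diffusion constant $D$, density of states $\nu$ per unit length, and elastic time $\tau_{\rm el}$. I assume $g\gg1$ and $\omega,T\ll1/\tau_{\rm el}$, and measure $\omega$ and $T$ against $E_c=\hbar D/L^2$. The electrons are spinless, with $\beta=1$ in the presence of time-reversal symmetry and $\beta=2$ in its absence. Spin degeneracy multiplies all variances by 4. I set $\hbar=e=k_B=D=1$ and give admittances in units of $e^2/h$.

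The results are these. (1) In the model of Ref. 3 the fluctuations of a wire do not decay. At $T=0$ they reach a universal plateau, whose variance differs by a factor of 2 between infinite and zero capacitance. For $T\gg\omega\gg E_c$ the variance grows linearly with $\omega$. (2) In a wire with gate capacitance $c$ per unit length, a plateau exists for every $c>0$. The $\omega^{-1/2}$ law is the behavior in the window $E_c\ll\omega\ll E_c/\eta$, where $\eta=c/(c+e^2\nu)$. (3) In an unscreened ring the AB amplitude falls as $\omega^{-1}$, so it does not follow the aperiodic fluctuations.

When the potential in the sample is held fixed, the admittance matrix is [4,5]

$$
g^{0}_{jl}=\int dE\,w(E)\,{\rm Tr}\big[\delta_{jl}-s^\dagger_{jl}(E)\,s_{jl}(E+\omega)\big],\qquad w(E)=\frac{f(E)-f(E+\omega)}{\omega},\tag{1}
$$

where $f$ is the Fermi function. To include screening, let a potential $V(x)e^{\Omega t}$, with $\Omega=-i\omega$, take the value $U_j$ in reservoir $j$. It drives currents $I_j$ into the sample and induces a density $\delta\rho(x)$ there. For a test potential $\tilde V$ with reservoir values $\tilde U_j$, define

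$$
Y[\tilde V,V]=2\pi\Big(\sum_j\tilde U_jI_j-\Omega\int dx\,\tilde V\,\delta\rho\Big).\tag{2}
$$

This is the Kubo response of the sample and reservoirs together. If both potentials vanish in the sample, then $Y=\sum\tilde U_jg^0_{jl}U_l$, which is how Eq. (1) is derived [5].

The classical electrochemical potential $\mu$ obeys $\mu''=\Omega(\mu-V)$, with $\mu=U_j$ at the contacts, and $\tilde\mu$ is defined from $\tilde V$ in the same way. The classical density is $\delta\rho=\nu(\mu-V)$, and

$$
\langle Y\rangle=2\pi\nu\int dx\,u,\qquad u=\mu'\tilde\mu'+\Omega(\mu-V)(\tilde\mu-\tilde V).\tag{3}
$$

Let $\mathcal C[\tilde V,V]$ be the capacitance form. It equals $C\tilde VV$ in the single-potential model of Refs. 3 and 5, where $V$ is constant in the sample, and $c\int dx\,\tilde VV$ for a gated wire. The Hartree equations say that $Y+2\pi\Omega\,\mathcal C$ is stationary with respect to the internal potentials. The stationary value is $\sum\tilde U_jg_{jl}U_l$, with $g_{jl}$ the screened admittance. Since $\langle Y\rangle=O(g)$ and $\delta Y=O(1)$, stationarity gives

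$$
\sum_{jl}\tilde U_j\,\delta g_{jl}\,U_l=\delta Y[\tilde V,V]+O(1/g),\tag{4}
$$

where $V$ and $\tilde V$ are the classical self-consistent potentials.

It remains to find the covariance of $Y$ for given potentials. Let $P_t(x,y)$ be the diffusion propagator with absorbing contacts. Let $\int_{\rm loops}$ denote integration over closed diffusive paths $x_s$ of period $t$, normalized by $\int_{\rm loops}1=\int dx\,P_t(x,x)$. I will show that for two measurements $a$ and $b$, at $\beta=2$,

$$
\langle\delta Y_a\,\delta Y_b\rangle=A+B,\tag{5}
$$

with

$$
A=4\int_0^\infty\! dt\,dt'\,h_ah_b\int dx\,dy\,P_t(x,y)P_{t'}(y,x)\,\mu_a'(x)\mu_b'(x)\,\tilde\mu_a'(y)\tilde\mu_b'(y),
$$

$$
B=2\int_0^\infty\frac{dt}{t}\int_{\rm loops}\zeta_a\zeta_b .
$$

For each measurement,

$$
h(t,t')=\frac{\pi T\,(e^{-\Omega t'}-e^{-\Omega t})}{\Omega\,\sinh\pi T(t-t')},\tag{6}
$$

$$
\zeta=\frac{\pi T}{\sinh\pi Tt}\int_0^t\! d\tau\,e^{-\Omega\tau}\!\int_0^t\! ds\,\Big\{u(x_s)+\Omega V(x_s)\big[\tilde V(x_{s+\tau})-\tilde V(x_s)\big]\Big\}.\tag{7}
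$$

For $\beta=1$ one adds the same expression with $V_b\leftrightarrow\tilde V_b$. When $\tilde V=V$ the result is therefore $(2/\beta)(A+B)$. To obtain $\langle|\delta Y|^2\rangle$, take $\Omega_b,V_b,\tilde V_b$ to be the complex conjugates of $\Omega_a,V_a,\tilde V_a$. The integrands of $A$ and $B$ are then nonnegative.

To derive Eq. (5), I express the covariance as a fluctuation determinant about a source-dependent saddle point. This is the method used for counting statistics and Josephson currents in Refs. 15 and 16. Take $\Omega$ to be a positive bosonic Matsubara frequency. In the space of fermionic frequencies $\epsilon$, introduce the source $\hat V_{\epsilon+\Omega,\epsilon}=zV$, $\hat V_{\epsilon,\epsilon+\Omega}=\tilde z\tilde V$. By the Kubo formula, the coefficient of $z\tilde z$ in the logarithm of the partition function $Z$ is $Y/2\pi T\Omega$. Up to a nonrandom term, the disorder average of replicas of $Z_a$ and $Z_b$ is governed by the action [13,14]

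$$
S=\frac{\pi\nu}{4}\int dx\,{\rm Tr}\big[(\partial_xQ)^2-4(\hat\epsilon+i\hat V)Q\big],\qquad Q^2=1.\tag{8}
$$

At each contact $Q$ is fixed to its value in the reservoir.

Write $Q=e^{-X}\Lambda e^{2W}e^{X}$, where $\Lambda={\rm sgn}\,\hat\epsilon$ and both $X$ and $W$ anticommute with $\Lambda$. The replica-diagonal matrix $X$ describes the saddle point, and the fluctuation $W$ vanishes at the contacts. Define

$$
\mathcal A=(\partial_xe^X)e^{-X},\qquad \mathcal H=e^X(\hat\epsilon+i\hat V)e^{-X},\qquad \partial_\parallel=\partial_x-[\mathcal A_\parallel,\,\cdot\,],
$$

where $\parallel$ and $\perp$ label the parts that commute and anticommute with $\Lambda$.

The term of $S$ linear in $W$ vanishes if $\partial_\parallel\mathcal A_\perp=\mathcal H_\perp\Lambda$. To first order in the sources this is the classical diffusion equation, and the nonzero elements of $X$ are

$$
X_{\epsilon,\epsilon-\Omega}=iz\mu/\Omega,\qquad X_{\epsilon-\Omega,\epsilon}=-i\tilde z\tilde\mu/\Omega,\qquad 0<\epsilon<\Omega.\tag{9}
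$$

The quadratic term of $S$ is $-\pi\nu\int dx\,{\rm Tr}\,W\mathcal LW$, with

$$
\mathcal LW=-\partial_\parallel^2W+\{m,W\}-2\mathcal A_\perp W\mathcal A_\perp,\qquad m=\Lambda\mathcal H_\parallel+\mathcal A_\perp^2.\tag{10}
$$

Integration over the block $W_{ab}$ that connects the two measurements gives ${\rm cov}(\ln Z_a,\ln Z_b)=-{\rm Tr}\ln\mathcal L_{ab}$. We need the coefficient of $z_a\tilde z_az_b\tilde z_b$.

To second order,

$$
\mathcal H_\parallel=\hat\epsilon+i\hat V_\parallel+[X,i\hat V_\perp]+\tfrac12[X,[X,\hat\epsilon]].
$$

Inserting Eq. (9) gives, to the order needed,

$$
m=|\hat\epsilon|+i\Lambda\hat V_\parallel+z\tilde z\,\Omega^{-2}\,(u-\Omega V\tilde V)\,\theta(\Omega-|\hat\epsilon|).\tag{11}
$$

The connection $\mathcal A_\parallel=\frac12[X,X']$ is diagonal and proportional to $\mu\tilde\mu'-\tilde\mu\mu'$. It is a pure gauge in a singly connected wire, and it vanishes in any geometry if $\tilde\mu=\mu$. These are the only cases used below, so it drops out.

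The block $W_{ab}$ has two sectors, with frequency signs $(+,-)$ and $(-,+)$. The last term of $\mathcal L$ exchanges them, so it appears an even number of times in the trace. Two appearances already use all four sources, and the second-order part of $X$ is therefore never needed.

Consider first the term with two appearances. One vertex takes $(\epsilon,-\epsilon')$ to $(\epsilon-\Omega_a,\Omega_b-\epsilon')$ with amplitude $2\tilde\mu_a'\tilde\mu_b'/\Omega_a\Omega_b$. The other returns with amplitude $2\mu_a'\mu_b'/\Omega_a\Omega_b$. The two propagators are

$$
\int_0^\infty dt\,e^{-(\epsilon+\epsilon')t}P_t\qquad\text{and}\qquad\int_0^\infty dt'\,e^{-(\Omega_a+\Omega_b-\epsilon-\epsilon')t'}P_{t'} .
$$

The sum over the two starting sectors cancels the factor $\frac12$ from the logarithm. Multiply by $(2\pi T)^2\Omega_a\Omega_b$ and use

$$
\frac{2\pi T}{\Omega}\sum_{0<\epsilon<\Omega}e^{-\epsilon t-(\Omega-\epsilon)t'}=h(t,t').
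$$

The result is $A$.

In the term with no appearance, $m_a$ acts on $W_{ab}$ from the left and $m_b$ from the right. By the Feynman-Kac formula, each sector contributes $\int(dt/t)\int_{\rm loops}$ of a product of two frequency traces, those of the ordered exponentials of $-\int m_a\,ds$ and $-\int m_b\,ds$. Each trace collects either one insertion of the last term of Eq. (11) or two insertions of $\hat V_\parallel$. In the second case the path spends a time $\tau$ at the higher value of $|\epsilon|$. Since $\sum_{\epsilon>0}e^{-\epsilon t}=1/(2\sinh\pi Tt)$, the coefficient of $z\tilde z$ in either trace of the $(+,-)$ sector is

$$
-\frac{1}{2\sinh\pi Tt}\left[\frac{1-e^{-\Omega t}}{\Omega^2}\int_0^t\! ds\,(u-\Omega V\tilde V)+\int_0^t\! ds\!\int_0^t\! d\tau\,e^{-\Omega\tau}V(x_s)\tilde V(x_{s+\tau})\right]=-\frac{\zeta}{2\pi T\Omega}.
$$

The other sector gives the same with the loop reversed, and together they yield $B$.

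For $\beta=1$, the cooperon determinant is the diffuson determinant with measurement $b$ transposed in frequency space, which exchanges $V_b$ and $\tilde V_b$. Finally, Eqs. (6) and (7) are analytic and polynomially bounded for ${\rm Re}\,\Omega>0$, so they give the continuation to $\Omega=\mp i\omega$. This proves Eq. (5).

The result is invariant under a uniform shift of $V$ or $\tilde V$, as it must be. For a wire at $\omega=T=0$ one has $h=1$ and $\zeta=t/L^2$. Then $A+B=6\sum_{n\ge1}(\pi n)^{-4}=1/15$, the known dc value [2].

I now turn to the model of Ref. 3, starting with $C=\infty$. Here $V=\tilde V=0$ in the sample, so $\zeta=h(t,0)\int_0^tu\,ds$. At real frequency $h=\int dE\,w(E)\,e^{i(E+\omega)t-iEt'}$, and hence

$$
h_ah_b=\int d\Delta\,F(\Delta)\,e^{-p^2t-q^2t'},\qquad F(\Delta)=\int dE\,w(E)\,w(E+\Delta).
$$

For $\langle|\delta Y|^2\rangle$ we have $p^2=-i\Delta$ and $q^2=i\Delta$. For $\langle\delta Y^2\rangle$ we have $p^2=-i(\omega+\Delta)$ and $q^2=-i(\omega-\Delta)$. The function $F$ is even, has unit integral, and is largest at

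$$
F(0)=\frac1\omega\Big(\coth\frac{\omega}{2T}-\frac{2T}{\omega}\Big).
$$

At $T=0$ it equals $(\omega-|\Delta|)/\omega^2$ for $|\Delta|<\omega$ and vanishes elsewhere. With $G_p=(p^2-\partial_x^2)^{-1}$, Eq. (5) becomes

$$
A+B=\int d\Delta\,F(\Delta)\Big\{4\,{\rm Tr}\big[G_p\,\mu_a'\mu_b'\,G_q\,\tilde\mu_a'\tilde\mu_b'\big]+{\rm Tr}\big[G_pu_aG_pu_b\big]+{\rm Tr}\big[G_qu_aG_qu_b\big]\Big\}.\tag{12}
$$

This holds for all $\omega/E_c$ and $T/E_c$. For $g^0_{11}$ the profiles are $\mu=\tilde\mu=\sinh\kappa(L-x)/\sinh\kappa L$, with $\kappa=\sqrt\Omega$. All square roots have positive real part.

Now let $\omega/E_c\to\infty$ at fixed $T/\omega$. Each profile is confined to a distance $|\kappa|^{-1}$ from its contact, and

$$
|G_p(x,y)|\le G_0(x,y)=x_<(L-x_>)/L .
$$

In the variance of $g^0_{12}$ or $g^0_{21}$, and in the covariance of $g^0_{11}$ with $g^0_{22}$, every term either has an exponentially small vertex or joins opposite ends of the wire. These quantities are therefore $O(|\kappa L|^{-2})$.

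For $g^0_{11}$, the same bound allows us to pass to the half line by dominated convergence. There $\mu=e^{-\kappa x}$, $u=2\kappa^2e^{-2\kappa x}$, and $G_p=p^{-1}\sinh(px_<)\,e^{-px_>}$. Put $k=\kappa_a+\kappa_b$ and $\sigma=p+q$. For $\alpha+\alpha'=2k$, direct integration gives

$$
{\rm Tr}\big[G_pe^{-\alpha x}G_qe^{-\alpha'x}\big]=\frac{2k+\sigma}{8k(k+\sigma)(k+p)(k+q)}\Big(\frac1{\sigma+\alpha}+\frac1{\sigma+\alpha'}\Big).
$$

Because $p^2+q^2=\kappa_a^2+\kappa_b^2$, we have $2(p+\kappa_a)(p+\kappa_b)=(k+\sigma)(k+d)$, where $d=p-q$. The braces in Eq. (12) then equal

$$
K=\frac{\kappa_a^2\kappa_b^2}{k(k+\sigma)}\left[\frac{2k+\sigma}{(k+\sigma)(k+p)(k+q)}+\frac{1}{(k+p)(k+d)}+\frac{1}{(k+q)(k-d)}\right].\tag{13}
$$

Over a common denominator, the numerator of the bracket is

$$
(2k+\sigma)(k^2-d^2)+(k+\sigma)(2k^2+k\sigma+d^2)=4k(k+p)(k+q).
$$

Using also $k^2-d^2=2(\kappa_a\kappa_b+pq)$, we obtain

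$$
K=\frac{2\kappa_a^2\kappa_b^2}{(\kappa_a+\kappa_b+p+q)^2\,(\kappa_a\kappa_b+pq)}.\tag{14}
$$

There is an independent check. At the first Matsubara frequency, Eq. (1) gives the reflectance and transmittance of an absorbing waveguide, and $p=q=\kappa_a=\kappa_b$. Equation (14) then gives a reflectance variance $1/8\beta$. For $\kappa L\gg1$, the first term of Eq. (12) gives a transmittance variance $\frac12(\kappa L)^2e^{-2\kappa L}$. Both agree with Eq. (26) of Ref. 12, which was obtained from random-matrix theory.

At real frequency, Eq. (14) gives

$$
\langle|\delta g^0_{11}|^2\rangle=\frac2\beta\int d\Delta\,\frac{\omega^2F(\Delta)}{(\sqrt\omega+\sqrt{|\Delta|}\,)^2\,(\omega+|\Delta|)},\qquad\omega\gg E_c .\tag{15}
$$

The length of the wire has dropped out. At $T=0$ the substitution $|\Delta|=\omega v^2$ yields the plateau:

$$
\boxed{\ \langle|\delta g^0_{11}|^2\rangle=\frac8\beta\int_0^1dv\Big(\frac1{1+v^2}-\frac1{1+v}\Big)=\frac2\beta\,(\pi-4\ln2)\approx\frac{0.738}{\beta}.\ }\tag{16}
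$$

Similarly, the substitution $\Delta=\omega\sin2\varphi$ gives

$$
\langle(\delta g^0_{11})^2\rangle=\frac2\beta\int_0^{\pi/4}\!d\varphi\,\frac{(1-\sin2\varphi)\cos2\varphi}{\cos^2\!\varphi\,(1+\cos\varphi)^2}=\frac2\beta\Big(8\ln\frac{1+\sqrt2}{2}+\frac{7-8\sqrt2}{3}\Big).\tag{17}
$$

The real and imaginary parts are thus uncorrelated, with variances $0.437/\beta$ and $0.301/\beta$. For $T\gg\omega$ we may replace $F$ by $F(0)=1/6T$ in Eq. (15), which gives

$$
\langle|\delta g^0_{11}|^2\rangle=\frac{\pi-2}{3\beta}\,\frac{\omega}{T}.\tag{18}
$$

At fixed high temperature, raising the frequency increases the fluctuations.

The quantity studied in Ref. 3 is $g(\omega)=(g_{11}-g_{12})/2$, which corresponds to $U=(\frac12,-\frac12)$ and $\tilde U=(1,0)$. At finite $C$ the classical internal potentials are $V=0$ and $\tilde V=\lambda$, where

$$
\lambda=\frac{y}{2y+2\pi\Omega C},\qquad y=2\pi\nu\kappa\tanh\frac{\kappa L}{2}.
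$$

Equation (4) and shift invariance give

$$
2\,\delta g=(1-\lambda)(\delta g^0_{11}-\delta g^0_{12})+\lambda(\delta g^0_{22}-\delta g^0_{21}).
$$

For $\omega\gg E_c$ and $T=0$ it follows that

$$
\langle|\delta g|^2\rangle=\big(|1-\lambda|^2+|\lambda|^2\big)\,\frac{\pi-4\ln2}{2\beta}\ \ge\ \frac{\pi-4\ln2}{4\beta}.\tag{19}
$$

No value of the capacitance produces a decay. For $C=\infty$ the variance is $0.185/\beta$, which exceeds the dc value $2/15\beta$. For $C=0$, where $\lambda=\frac12$, it is half as large.

Equation (15) shows where the random-walk argument fails. That argument divides the energy window of width $\omega$ into $\omega/E_c$ independent pieces. But the drive penetrates only a distance $\sqrt{D/\omega}$, so the reflection term of Eq. (1) stays correlated over energies of order $\omega$. The window holds a number of independent pieces of order one.

This does not conflict with the data of Ref. 3. The values quoted there, $hD/L^2\simeq0.03$ and $2\pi v_F/L=0.13$, together with $D=v_F^2\tau_{\rm el}/2$, imply $1/\tau_{\rm el}\simeq0.045$. The simulated decay thus lies at $\omega\tau_{\rm el}\gtrsim1$, outside the diffusive regime.

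A real wire screens locally, so one must ask whether the plateau survives beyond the single-potential model. For the gated wire [11], the condition $\nu(\mu-V)=cV$ gives $V=(1-\eta)\mu$. The profile for $g_{11}$ has the same form as before, now with $\kappa^2=\eta\Omega$. The unscreened wire has $\eta=1$, the neutral wire has $\eta=0$, and the $RC$ time is $\eta/E_c$.

Since $V$ now varies along the wire, we need a bound on $B$. In what follows, $\lesssim$ means an inequality up to a numerical constant, and $\|\cdot\|_r$ is the $L^r$ norm in $x$. Expand $V(x_s)=\sum_nV_ne^{i\omega_ns}$, with $\omega_n=2\pi n/t$. For $\tilde V=V$, Eq. (7) becomes

$$
\zeta=\frac{\pi T\,(1-e^{i\omega t})}{\sinh\pi Tt}\left[\frac i\omega\int_0^tu\,ds-t\sum_{n\ne0}\frac{\omega_nV_nV_{-n}}{\omega+\omega_n}\right].\tag{20}
$$

Continue $V$ by constants and $u$ by zero outside the wire, and remove the absorbing contacts. This can only increase a positive loop integral. We then have

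$$
\int_{\rm loops}\Big|\int_0^t u\,ds\Big|^2\lesssim t^{3/2}\|u\|_2^2,\qquad\int_{\rm loops}|t\omega_nV_n|^4\lesssim t^{3/2}\|V'\|_4^4 .\tag{21}
$$

The first inequality follows from the Schwarz inequality and $P_t(x,x)=(4\pi t)^{-1/2}$.

For the second, write $it\omega_nV_n=\int_0^te^{-i\omega_ns}\,dV(x_s)$ and split the loop into halves. For either half, integrating out the other gives a factor of at most $(2\pi t)^{-1/2}$. What remains is free Brownian motion with a uniformly distributed starting point, which is reversible. Itô's formula, applied forward and backward in time, expresses the integral as half the difference of two martingale integrals, because the $V''$ terms cancel [17]. Each has quadratic variation $2\int|V'|^2ds$. By the Burkholder and Schwarz inequalities, their fourth moments integrated over the starting point are $\lesssim t^2\|V'\|_4^4$. This proves Eq. (21).

Separating the terms with $|\omega_n|$ below and above $2\omega$, one also finds

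$$
\sum_{n\ne0}\frac{|1-e^{i\omega t}|}{|\omega_n(\omega+\omega_n)|}\lesssim\frac{t^2\ln(2+\omega t)}{1+\omega t}.
$$

The triangle inequality applied to Eq. (20) now gives

$$
0\le B\lesssim\big(\|u\|_2^2+\|V'\|_4^4\big)\int_0^\infty\! dt\,\Big(\frac{\pi Tt}{\sinh\pi Tt}\Big)^2\frac{t^{1/2}\ln^2(2+\omega t)}{(1+\omega t)^2}\lesssim\Big(\frac{E_*}{\Theta}\Big)^{3/2}.\tag{22}
$$

Here $\Theta=\max(\omega,T)$ and $E_*=\max(E_c,\eta\omega)$. In the last step I used the fact that the profile varies on the length $E_*^{-1/2}$, so that both $\|u\|_2^2$ and $\|V'\|_4^4$ are $\lesssim E_*^{3/2}$.

The same estimate shows that $B$ converges to its half-line value as $L\to\infty$. On the half line at $T=0$, rescaling $x$ and $t$ removes $\omega$. For every $\eta>0$ we therefore have

$$
\langle|\delta g_{11}|^2\rangle\to\frac2\beta\,\Phi(\eta)\qquad(\omega/E_c\to\infty),\tag{23}
$$

where $\Phi$ is finite and depends on $\eta$ alone.

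The part $A$ is given by the first term of Eq. (13), with $|\kappa|^2=\eta\omega$. Setting $|\Delta|=\eta\omega v^2$ and using $B\ge0$, we find

$$
\Phi(\eta)\ \ge\ A=2\eta\int_0^{1/\sqrt\eta}\!dv\,(1-\eta v^2)\Big[\frac{2}{1+(1+v)^2}-\frac1{(1+v)^2}\Big]\ >0 .\tag{24}
$$

The plateau thus exists for any nonzero gate capacitance. Equations (16), (22) and (24) give its two limits:

$$
\Phi(1)=\pi-4\ln2,\qquad\Phi(\eta)=(\pi-2)\,\eta+O(\eta^{3/2}).\tag{25}
$$

The crossover to the plateau follows in the same way. When $\Theta\gg E_*$, dominated convergence allows us to replace $F(\Delta)$ by $F(0)$ in $A$. Then $A$ is of order $E_*/\Theta$, and $B$ is negligible by Eq. (22). Parseval's theorem gives

$$
\langle|\delta g_{11}|^2\rangle\simeq\frac{16\pi}{\beta}F(0)\int_0^\infty\! dt\int dx\,dy\,P_t(x,y)^2\,|\mu'(x)|^2|\mu'(y)|^2 .\tag{26}
$$

For $\eta\omega\ll E_c$ we have $|\mu'|=1/L$ and $\int dt\,{\rm Tr}\,P_{2t}=L^2/12$. For $\eta\omega\gg E_c$ the integral is the one already done in Eq. (24). Hence

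$$
\langle|\delta g_{11}|^2\rangle\simeq\frac2\beta\Big(\coth\frac\omega{2T}-\frac{2T}\omega\Big)\times\begin{cases}\dfrac{2\pi}{3}\,\dfrac{E_c}{\omega},&\omega\ll E_c/\eta,\\[2ex](\pi-2)\,\eta,&\omega\gg E_c/\eta.\end{cases}\tag{27}
$$

At $T=0$ the first line has the $\omega^{-1/2}$ amplitude proposed in Ref. 3. It arises here because local screening keeps the current uniform, and it ends at the inverse $RC$ time. In a metal $\eta$ is very small and this window is wide. For a two-dimensional electron gas at a distance $d_g$ from a gate, $\eta=(1+4d_g/a_B)^{-1}$, with $a_B$ the effective Bohr radius. This is typically a few percent, so the plateau amplitude is a sizable fraction of the dc one.

Finally, consider an unscreened ring joined to the reservoirs by two diffusive stubs, at $T=0$ and $\omega\gg E_c$. Let $g^{(1)}$ be the coefficient of $e^{i\phi}$ in $g^0_{11}$, where $\phi$ is the AB phase. Diffusons depend on the difference of the phases in the two measurements and cooperons on their sum. Thus $\langle|\delta g^{(1)}|^2\rangle$ is the first Fourier coefficient, written $[\,\cdot\,]_1$, of Eq. (12) evaluated with flux-dependent $G_p$.

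Up to exponentially small terms, both vertices lie in the stub at contact 1, and $|\mu'|^2=\omega e^{-\sqrt{2\omega}\,x}$. In that stub,

$$
G_p(x,y)=\frac{\sinh px_<}{p}\Big(\cosh px_>-\Gamma\,\frac{\sinh px_>}{p}\Big)=x_<-\Gamma xy+O(x_>^3).
$$

Here $\Gamma(\phi,\Delta)$ is minus the slope, at contact 1, of the solution of the diffuson equation that equals 1 there and 0 at contact 2. Its nonzero harmonics are analytic for ${\rm Im}\,\Delta>0$ and decay exponentially in $\sqrt{|\Delta|}$.

Any flux-dependent term that contains only $G_p$, or only $G_q$, therefore integrates to zero against the constant $F(0)$. Only $F(\Delta)-F(0)=O(|\Delta|/\omega^2)$ contributes to it. This applies to the last two traces in Eq. (12) and to the term $-2x_<xy\,{\rm Re}\,\Gamma$ of $|G_p|^2$. Their spatial integrals are $O(\omega^{-1/2})$, so they contribute $O(\omega^{-5/2})$. The terms of fifth order in $x,y$ are equally small.

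The leading term of $|G_p|^2$ is then $|\Gamma|^2x^2y^2$. Since $\int dx\,x^2|\mu'|^2=(2\omega)^{-1/2}$,

$$
\langle|\delta g^{(1)}|^2\rangle=\frac{2}{\omega^2}\int d\Delta\,\big[\,|\Gamma|^2\big]_1+O\big((E_c/\omega)^{5/2}\big).\tag{28}
$$

By Parseval's theorem the integral equals $2\pi\sum_j\int dt\,\rho_j(t)\rho_{j+1}(t)$. Here $\rho_j=\partial_x\partial_yP_t^{(j)}|_{x=y=0}$, and $P_t^{(j)}$ is the part of the propagator with winding number $j$. Each $\rho_j$ is positive, so the coefficient does not vanish. The AB amplitude of the unscreened ring is thus proportional to $E_c/\omega$.

In summary, Eq. (5) gives the covariance of the self-consistent admittance of a diffusive wire at all frequencies and temperatures within the diffusive regime. Above both the Thouless energy and the inverse $RC$ time, the zero-temperature fluctuations saturate at a value independent of length and disorder strength. I obtained this value in closed form for the single-potential model at every capacitance, and asymptotically for a strongly screened gated wire. At intermediate $\eta$, I have the integral representation (5) and the bound (24), but no closed form. The $\omega^{-1/2}$ law is an intermediate regime that requires local screening. The range $\omega\tau_{\rm el}\gtrsim1$, interaction effects beyond the Hartree approximation, and the ensemble-averaged $h/2e$ oscillations are not treated here.

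---

[1] B. L. Al'tshuler, JETP Lett. **41**, 648 (1985); P. A. Lee and A. D. Stone, Phys. Rev. Lett. **55**, 1622 (1985).

[2] P. A. Lee, A. D. Stone, and H. Fukuyama, Phys. Rev. B **35**, 1039 (1987); C. W. J. Beenakker, Rev. Mod. Phys. **69**, 731 (1997).

[3] D. Z. Liu, B. Y.-K. Hu, C. A. Stafford, and S. Das Sarma, Phys. Rev. B **50**, 5799 (1994); cond-mat/9405065.

[4] Y. Fu and S. C. Dudley, Phys. Rev. Lett. **70**, 65 (1993).

[5] M. Büttiker, A. Prêtre, and H. Thomas, Phys. Rev. Lett. **70**, 4114 (1993).

[6] J. B. Pieper and J. C. Price, Physica B **194–196**, 1051 (1994).

[7] J. B. Pieper and J. C. Price, Phys. Rev. B **49**, 17059 (1994).

[8] P. W. Brouwer and M. Büttiker, Europhys. Lett. **37**, 441 (1997); cond-mat/9610144.

[9] C. Petitjean, D. Waltner, J. Kuipers, I. Adagideli, and K. Richter, arXiv:0906.1791.

[10] Ya. M. Blanter and A. D. Mirlin, cond-mat/9705250. They also evaluate mesoscopic corrections on the classically screened potential, as in Eq. (4).

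[11] Y. Naveh, D. V. Averin, and K. K. Likharev, cond-mat/9801188. The gated wire is their ground-plane model.

[12] P. W. Brouwer, Phys. Rev. B **57**, 10526 (1998); cond-mat/9711113.

[13] K. B. Efetov, A. I. Larkin, and D. E. Khmel'nitskii, Sov. Phys. JETP **52**, 568 (1980).

[14] A. M. Finkel'stein, Sov. Phys. JETP **57**, 97 (1983).

[15] G. Campagnano and Yu. V. Nazarov, cond-mat/0605446.

[16] M. Houzet and M. A. Skvortsov, arXiv:0704.3436. The use of closed diffusive paths for thermodynamic fluctuations goes back to N. Argaman, Y. Imry, and U. Smilansky, Phys. Rev. B **47**, 4440 (1993).

[17] T. J. Lyons and W. A. Zheng, Astérisque **157–158**, 249 (1988).
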